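\documentclass{amsart}
\usepackage[body={6in, 8.5in}, a4paper]{geometry}
\usepackage{amssymb, amsmath, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\sha}{\mathord}{mcy}{"58}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\srk}{srk}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\m}{\mathfrak{m}}

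\begin{document}

\title[Nakayama's lemma and Selmer groups]{Nakayama's lemma and the Galois structure of Selmer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burns, Macias Castillo and Wuthrich have given criteria for the dual $p$-primary Selmer group of an abelian variety to be, modulo torsion, a projective Galois module. As printed their theorem is false: a local hypothesis is missing, and one of its five conditions is too weak. We prove the corrected theorem by counting generators, and show by counterexamples that both corrections are needed. The same count leads to a short proof of their structure theorem for Galois groups with cyclic Sylow $p$-subgroups.
\end{abstract}

\maketitle

\section{Introduction}

Consider an abelian variety $A$ over a number field $k$, a prime $p$, and a finite Galois extension $F/k$ with group $G$. The Pontryagin dual of the $p$-primary Selmer group of $A$ over $F$, taken modulo torsion, is a $\ZZ_p[G]$-lattice $\Xb(A/F)$. The main theorem of Burns, Macias Castillo and Wuthrich \cite[Theorem 2.2]{BMW} describes when this lattice is projective, in terms of Selmer ranks and of norm maps on Tate--Shafarevich groups. A second theorem \cite[Theorem 2.7]{BMW} describes its structure when a Sylow $p$-subgroup $P$ of $G$ is cyclic.

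The argument given there for the first theorem passes through the second, and hence through Yakovlev's classification of lattices by their cohomology \cite{Yak}. It also uses bounds for multiplicities, obtained by an induction over subextensions from the monomiality of $p$-groups, and the theory of cohomologically trivial modules.

In this article all of these steps are replaced by one standard application of Nakayama's lemma. By Galois descent, the condition on the norm map from $F$ to $F^P$ says that the $P$-coinvariants of $\Xb(A/F)$ are torsion-free, of rank $r$ say. There is then a surjection $\ZZ_p[P]^r\to\Xb(A/F)$, and the condition on ranks says that it is bijective. We also prove the descent statement itself, from textbook facts about local fields, so no result of \cite{BMW} is used.

We cannot prove \cite[Theorem 2.2]{BMW} word for word, because in that form it is false. Two corrections are required.

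Firstly, descent needs a hypothesis at the ramified places that do not divide $p$. This obstruction is well known (see, for instance, Brau \cite{Brau}), and the same authors do impose such a hypothesis in their companion article \cite[\S3]{BMW2}. Without it none of their conditions (ii)--(v) implies projectivity (see \S\ref{ex1}).

Secondly, their condition (v), which involves only subgroups of order $p$, does not imply projectivity even when descent holds (see \S\ref{ex2}). It does so if $P$ is cyclic, and for arbitrary $P$ it becomes equivalent to projectivity once one further norm map is required to be surjective.

Finally, a filtered form of the same count, together with Schanuel's lemma, proves the second theorem under the corrected hypotheses. The algebraic statements needed for this are due to Yakovlev \cite{Yak}. One of them, Lemma~\ref{perm} below, was also proved by Torrecillas and Weigel \cite[Theorem A]{TW} by means of Mackey functors, and more recently by Estanislau \cite{Est} by means of Weiss's theorem on permutation lattices. Our proof needs neither tool.

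\section{Statements of the results}

\subsection{Basic notations}
We fix a Sylow $p$-subgroup $P$ of $G$ and put $K=F^P$. For a finite extension $L$ of $k$, let $X(A/L)$ be the Pontryagin dual of
\[
\Sel_p(A/L)=\ker\Bigl(H^1(L,A[p^\infty])\to\prod_u H^1(L_u,A)\Bigr),
\]
where $u$ runs over all places of $L$. This is a finitely generated $\ZZ_p$-module. Its torsion submodule is $T(A/L)$, its torsion-free quotient is $\Xb(A/L)$ and its rank is $\srk(A/L)$. If $L\subseteq F$, then the norm map $\pi^F_L\colon X(A/F)\to X(A/L)$ is the dual of restriction, and
\[
T^F(A/L)=T(A/L)\big/\pi^F_L\bigl(T(A/F)\bigr).
\]
The multiplicity in $\overline{\QQ}_p\otimes X(A/F)$ of an irreducible character $\rho$ of $P$ is denoted by $m_\rho$. We write $M_H$ for the coinvariants of an $H$-module $M$, and $\kappa_v$ for the residue field at a finite place $v$.

\subsection{The hypotheses}
The assumptions made in \cite{BMW} are as follows.
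\begin{enumerate}
\item[(a)] $A(K)$ has no point of order $p$.
\item[(b)] The Tamagawa numbers of $A$ over $K$ are prime to $p$.
\item[(c)] The reduction of $A$ is good at each place of $K$ above $p$.
\item[(d)] If a place $v\mid p$ of $K$ ramifies in $F$, then $A$ is ordinary at $v$ and $A(\kappa_v)[p]=0$.
\item[(e)] The reduction of $A$ is good at each finite place of $k$ that ramifies in $F$.
\end{enumerate}
To these we add one more.
\begin{enumerate}
\item[(f)] If a finite place $v\nmid p$ of $K$ ramifies in $F$, then $A(\kappa_v)[p]=0$. If a real place $v$ of $K$ becomes complex in $F$, then $A(K_v)$ is connected.
\end{enumerate}
The clause on real places is empty for odd $p$, and is contained in (b) if numbers of real components are counted as Tamagawa numbers.

\subsection{Projectivity results}
Conditions (i)--(v) below are those of \cite[Theorem 2.2]{BMW}. The proof passes through the extra condition (vi).

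\begin{theorem}\label{main}
Assume {\rm(a)--(f)} and consider the following conditions.
\begin{enumerate}
\item[(i)] The $\ZZ_p[G]$-module $\Xb(A/F)$ is projective.
\item[(ii)] $T^F(A/F^H)=0$ for all $H\le P$, and $\QQ_p\otimes X(A/F)$ is free over $\QQ_p[P]$.
\item[(iii)] $T^F(A/F^H)=0$ for all $H\le P$, and $m_\rho\ge\rho(1)\srk(A/K)$ for all $\rho$.
\item[(iv)] $T^F(A/F^H)=0$ and $\srk(A/F)=|H|\srk(A/F^H)$ for all $H\le P$.
\item[(v)] The two equalities in {\rm(iv)} hold for all $H\le P$ of order $p$.
\item[(vi)] $T^F(A/K)=0$ and $\srk(A/F)\ge|P|\srk(A/K)$.
\end{enumerate}
Then {\rm(i)}, {\rm(ii)}, {\rm(iii)}, {\rm(iv)} and {\rm(vi)} are equivalent. They hold if and only if {\rm(v)} holds and $T^F(A/K)=0$. If $P$ is cyclic, they are equivalent to {\rm(v)} alone.
\end{theorem}

In particular \cite[Corollary 2.5]{BMW} needs no change beyond the addition of (f).

\begin{corollary}\label{cor}
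Assume {\rm(a)--(f)} and that $\sha(A/K)[p]=0$. Then {\rm(i)--(vi)} are all equivalent. When they hold, $T(A/F^H)=0$ for every $H\le P$, and so $X(A/F)$ is itself projective.
\end{corollary}

\subsection{Cyclic Sylow subgroups}
The next result is \cite[Theorem 2.7]{BMW}, again with (f) added.

\begin{theorem}\label{cyclic}
Assume {\rm(a)--(f)} and that $P$ is cyclic of order $p^n$. For $0\le i\le n$ let $F_i$ be the extension of $K$ in $F$ of degree $p^i$.
\begin{enumerate}
\item[(i)] The isomorphism class of the $\ZZ_p[P]$-module $\Xb(A/F)$ depends only on the ranks $\srk(A/F_i)$ and on the diagram of $\ZZ_p[P]$-modules
\[
T^F(A/F_0)\leftrightarrows T^F(A/F_1)\leftrightarrows\cdots\leftrightarrows T^F(A/F_{n-1}),
\]
whose arrows come from restriction and corestriction on Selmer groups.
\item[(ii)] If every term of this diagram is zero, then $\Xb(A/F)$ is a direct sum of direct summands of $\ZZ_p[G]$-modules $\ZZ_p[G/H]$ with $H\le P$.
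\end{enumerate}
\end{theorem}

\section{Proofs}

All of the arithmetic is in \S\ref{descent}. Theorem~\ref{main} and its corollary are proved in \S\ref{pfmain}, and Theorem~\ref{cyclic} is proved independently in \S\ref{pfcyclic}.

\subsection{General observations}\label{descent}
The results of this subsection are in substance due to Mazur \cite{Maz} and Greenberg \cite{Gre}, and the treatment of ordinary places is a mod $p$ form of Greenberg's. We use Tate's local duality and Euler characteristic theorems \cite[I.2.3, I.2.8]{Mil}. We also use the following consequence of Lang's theorem \cite[I.3.8]{Mil}: if $N$ is a local field with residue field $\kappa$, and $\Phi$ is the component group of the N\'eron model of $A$ over $N$, then $H^1(N^{\rm ur}/N,A(N^{\rm ur}))$ is isomorphic to $H^1(\kappa,\Phi)$ and so has order $|\Phi(\kappa)|$. Lastly, recall that
\begin{equation}\label{fix}
\text{a $p$-group acting on a non-zero finite abelian $p$-group fixes a non-zero element.}
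\end{equation}

\begin{lemma}\label{local}
Assume {\rm(a)--(f)}. If $w$ is a place of $F$ and $D$ is a subgroup of its decomposition group in $P$, then $H^1(D,A(F_w))=0$.
\end{lemma}

\begin{proof}
The group is killed by $|D|$, so we need only exclude elements of order $p$. Let $v$ be the place of $K$ below $w$. Put $N=F_w^D$ and, if $v$ is finite, let $\kappa$ be the residue field of $N$.

Suppose that $v$ is archimedean and $D\neq1$. The norm $A(\CC)\to A(\RR)$ is onto, as $A(\RR)$ is connected. The Herbrand quotient of $A(\CC)$ is $1$, as the period lattice spans a free $\RR[D]$-module. Hence $H^1(D,A(\CC))=0$.

Suppose that $v$ is finite and unramified in $F$. Inflation embeds our group in one of order $|\Phi(\kappa)|$. N\'eron models commute with unramified base change, so this order is prime to $p$ by (b) and \eqref{fix}.

Suppose that $v$ is finite and ramified in $F$. The reduction is good by (e), and $|A(\kappa_w)|$ is prime to $p$ by (d), (f) and \eqref{fix}. It is therefore enough to show that $H^1(D,B(F_w))=0$, where $B$ is the kernel of reduction. For $v\nmid p$ this holds because $p$ is invertible on $B(F_w)$. For $v\mid p$ the group $B(\overline N)$ is $p$-divisible, which gives an exact sequence
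\[
0\to B(N)/p\to H^1(N,B[p])\to H^1(N,B)[p]\to0.
\]
Put $g=\dim A$ and $e=g[N:\QQ_p]$. As $B(N)$ is a finitely generated $\ZZ_p$-module of rank $e$, the first term has order $p^e|B(N)[p]|$. As $A$ is ordinary, $B[p]$ has order $p^g$ and Cartier dual $A^t(\overline\kappa)[p]$, where $A^t$ is the dual variety. Thus $H^2(N,B[p])$ is dual to $A^t(\kappa)[p]$, which is zero because $|A^t(\kappa)|=|A(\kappa)|$. By the Euler characteristic formula the second term also has order $p^e|B(N)[p]|$. So $H^1(N,B)$ has no element of order $p$, and it contains $H^1(D,B(F_w))$ by inflation.
\end{proof}

\begin{proposition}\label{control}
Assume {\rm(a)--(f)}. Let $H\le P$, and put $L=F^H$ and $M=\Xb(A/F)$. Then $\pi^F_L$ induces an isomorphism $X(A/F)_H\cong X(A/L)$, and
\begin{equation}\label{dict}
(M_H)_{\tor}\cong T^F(A/L),\qquad \rk M_H=\srk(A/L).
\end{equation}
\end{proposition}

\begin{proof}
By (a) and \eqref{fix} we have $A(F)[p]=0$, so restriction identifies $H^1(L,A[p^\infty])$ with $H^1(F,A[p^\infty])^H$. By Lemma~\ref{local} each map $H^1(L_u,A)\to H^1(F_w,A)$ with $w\mid u$ is injective. Hence $\Sel_p(A/L)\cong\Sel_p(A/F)^H$, and dualising gives the first claim. It follows that $M_H$ is the quotient of $X(A/L)$ by the finite group $\pi^F_L(T(A/F))$, whence \eqref{dict}.
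\end{proof}

\subsection{The proofs of Theorem \ref{main} and Corollary \ref{cor}}\label{pfmain}

\begin{lemma}\label{count}
Let $H$ be a finite $p$-group and $M$ a finitely generated $\ZZ_p[H]$-module. If $M_H$ can be generated over $\ZZ_p$ by $r$ elements and $\rk M\ge r|H|$, then $M\cong\ZZ_p[H]^r$.
\end{lemma}

\begin{proof}
The ring $\ZZ_p[H]$ is local, so Nakayama's lemma gives a surjection $\ZZ_p[H]^r\to M$. Its kernel is torsion-free of rank zero.
\end{proof}

\subsubsection{The proof of Theorem \ref{main}}
Put $M=\Xb(A/F)$. Since $[G:P]$ is a unit in $\ZZ_p$ and $\ZZ_p[P]$ is local, (i) says that $M$ is free over $\ZZ_p[P]$. In that case each $M_H$ is torsion-free of rank $\rk M/|H|$, and (ii)--(vi) follow from \eqref{dict}. Conversely, each of (ii), (iii) and (iv) gives (vi) on taking $H=P$; for (iii) this is because
\[
\srk(A/F)=\sum_\rho\rho(1)m_\rho\ge\sum_\rho\rho(1)^2\srk(A/K)=|P|\srk(A/K).
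\]
Finally, by \eqref{dict}, (vi) says that $M_P\cong\ZZ_p^r$ with $\rk M\ge r|P|$, and so implies (i) by Lemma~\ref{count}. This proves the first assertion.

Now assume (v). In the same way, $M$ is free over $\ZZ_p[C]$ for every $C\le P$ of order $p$. Let $H=\langle h\rangle\le P$ be cyclic of order $pq$, and put $C=\langle h^q\rangle$ and $t=h-1$. Then $M/pM$ is a direct sum of Jordan blocks $\FF_p[t]/(t^j)$, on which $h^q-1$ acts as $t^q$. Each block is free over $\FF_p[C]$ and has $C$-coinvariants of dimension $\min(j,q)$. So $j=p\min(j,q)$, that is, $j=|H|$. Hence $M_H$ is generated by $\rk M/|H|$ elements, and $M$ is free over $\ZZ_p[H]$ by Lemma~\ref{count}.

If $P$ is cyclic, this is (i). In general it shows that each $h\ne1$ in $P$ has trace zero on $M$, so that $\rk M=|P|\rk M_P$. If also $T^F(A/K)=0$, we have (vi). \qed

\subsubsection{The proof of Corollary \ref{cor}}
Here $\Sel_p(A/K)$ is divisible, so $X(A/F)_P\cong X(A/K)$ is torsion-free and $T^F(A/K)=0$. Thus (i)--(vi) are equivalent. If (vi) holds, then $X(A/F)$ is free over $\ZZ_p[P]$ by Lemma~\ref{count}, and so every $X(A/F^H)\cong X(A/F)_H$ is torsion-free. \qed

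\begin{remark}
Under (a) alone, the map $X(A/F)_H\to X(A/F^H)$ is surjective with finite kernel. Then $T^F(A/F^H)$ is a quotient of $(M_H)_\tor$, and so (i) still implies (ii)--(vi). It is the converse implications that need (f).
\end{remark}

\begin{remark}
Another way to repair (v) is to let $H$ run over all elementary abelian subgroups of $P$. Lemma~\ref{count} makes $M$ free over each of them, and Chouinard's theorem \cite{Cho} states that a $\ZZ_p[P]$-module with this property is projective. In particular (v) alone also suffices when $P$ is generalised quaternion. We make no further use of this.
\end{remark}

\subsection{The proof of Theorem \ref{cyclic}}\label{pfcyclic}
Let $\sigma$ generate $P$, and let $\m$ be the maximal ideal of $R=\ZZ_p[P]$. Put $\omega_{-1}=1$ and, for $0\le i\le n$, put $\omega_i=\sigma^{p^i}-1$. Then $\omega_i=\varphi_i\omega_{i-1}$, where $\varphi_i\in\m$ is the $p^i$-th cyclotomic polynomial evaluated at $\sigma$. The modules of coinvariants of an $R$-module $M$ under the subgroups of $P$ are the $M/\omega_iM$. A \emph{permutation module} is a finite direct sum of modules $R/\omega_i$.

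\begin{lemma}\label{perm}
Let $M$ be an $R$-lattice such that every $M/\omega_iM$ is torsion-free. Then $M$ is a permutation module, and is determined up to isomorphism by the ranks of the $M/\omega_iM$.
\end{lemma}

\begin{proof}
For $0\le i\le n$ the module $\omega_{i-1}M/\omega_iM$ is torsion-free, and so is free over the discrete valuation ring $R/\varphi_i=\ZZ_p[\zeta_{p^i}]$. Its rank $a_i$ over this ring is determined by the given ranks. Put $a_{n+1}=0$. As $\varphi_i\in\m$, the minimal number of generators of $\omega_{i-1}M$ is $a_i$.

Let $V_i$ be the image of $M[\omega_i]=\ker(\omega_i\colon M\to M)$ in $V=M/\m M$, so that
\[
0=V_{-1}\subseteq V_0\subseteq\dots\subseteq V_n=V.
\]
Since $M/M[\omega_i]\cong\omega_iM$, the codimension of $V_i$ is $a_{i+1}$. Lift a basis of each $V_i/V_{i-1}$ to $M[\omega_i]$. By Nakayama's lemma this gives a surjection
\[
\bigoplus_{i=0}^n(R/\omega_i)^{a_i-a_{i+1}}\to M.
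\]
Both sides have $\ZZ_p$-rank $a_0+\sum_{i=1}^na_i(p^i-p^{i-1})$, so it is bijective.
\end{proof}

\subsubsection{Claim (ii)}
By \eqref{dict} and Lemma~\ref{perm}, $M=\Xb(A/F)$ is a permutation module over $R$. As $[G:P]$ is prime to $p$, the $\ZZ_p[G]$-module $M$ is a direct summand of $\ZZ_p[G]\otimes_RM$, which is a direct sum of modules $\ZZ_p[G/H]$ with $H\le P$. The Krull--Schmidt theorem now gives the claim. \qed

\subsubsection{Claim (i)}
Put $U=\bigoplus_{i=0}^nR/\omega_i$ and consider Yoshida's algebra $\Lambda=\End_R(U)$ (see \cite{Yos}). It is generated over $R$ by the projectors onto the summands, the quotient maps $R/\omega_{i+1}\to R/\omega_i$ and the maps $\varphi_{i+1}\colon R/\omega_i\to R/\omega_{i+1}$. Tensor products below are over $R$.

For $M=\Xb(A/F)$ we have $M\otimes U=\bigoplus_iM/\omega_iM$. Under Proposition~\ref{control}, the duals of restriction and corestriction for $F_{i+1}/F_i$ induce on these summands the quotient map and multiplication by $\varphi_{i+1}$ respectively, because $\mathrm{res}\circ\mathrm{cor}=\varphi_{i+1}$. So the diagram in the theorem determines the $\Lambda$-module $(M\otimes U)_\tor$. We show that this module and the ranks of the $M/\omega_iM$ determine an arbitrary $R$-lattice $M$.

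As in \cite{CS} (compare \cite[Theorem C]{TW}), choose a permutation module $Q_0$ and a map $Q_0\to M$ that is surjective on $H$-invariants for every $H\le P$. Let $Q_1$ be its kernel. Since $H^1(H,Q_0)=0$, we get $H^1(H,Q_1)=0$. As $H$ is cyclic, the latter group is the torsion subgroup of $(Q_1)_H$, so $Q_1$ is a permutation module by Lemma~\ref{perm}.

The sequence $0\to Q_1\otimes U\to Q_0\otimes U\to M\otimes U\to0$ is exact, because its first map has finite kernel and torsion-free source. Applying $(-)^*=\Hom_{\ZZ_p}(-,\ZZ_p)$ gives an exact sequence of right $\Lambda$-modules
\[
0\to(M\otimes U)^*\to(Q_0\otimes U)^*\to(Q_1\otimes U)^*\to\Hom\bigl((M\otimes U)_\tor,\QQ_p/\ZZ_p\bigr)\to0.
\]
The terms $(Q_j\otimes U)^*=\Hom_R(U,Q_j^*)$ are projective, since $Q_j^*$ is a permutation module and hence a direct summand of a power of $U$.

Let $M'$ be a second lattice with the same data, and choose $Q'_0$ and $Q'_1$ for it. Apply Schanuel's lemma to the two sequences, multiply by the projector onto the summand $R/\omega_n=R$ of $U$, and dualise. The result is an isomorphism of $R$-modules
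\[
M\oplus(Q'_0\oplus Q_1)\cong M'\oplus(Q_0\oplus Q'_1).
\]
The two bracketed permutation modules therefore have the same rank modulo each $\omega_i$, and are isomorphic by Lemma~\ref{perm}. By the Krull--Schmidt theorem, $M\cong M'$. \qed

\section{Examples}

We close by showing that both corrections are necessary. Nothing in this section was used above. Throughout $p=2$, and $E^d$ is the quadratic twist by $d$ of an elliptic curve $E/\QQ$. If $F/\QQ$ is multiquadratic and contains $\sqrt d$, then the character of $\QQ(\sqrt d)$ has multiplicity $\srk(E^d/\QQ)$ in $\QQ_2\otimes X(E/F)$. We shall need two known results.
\begin{itemize}
\item The root number of $E$ is $(-1)^{\srk(E/\QQ)}$ (Monsky \cite{Mon}). If $E$ has prime conductor $\ell$, and $d\equiv1\pmod 4$ is positive, squarefree and prime to $\ell$, then twisting by $d$ multiplies the root number by the Legendre symbol $(d/\ell)$.
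\item If $E(\QQ)[2]=0$, then the integers $d$ with $\srk(E^d/\QQ)\ge2$ have density zero (Smith \cite[Theorem 1.2]{Smi}).
\end{itemize}

\subsection{Hypothesis (f) cannot be omitted}\label{ex1}
The curves
\[
E_0\colon y^2+y=x^3-x^2,\qquad E_1\colon y^2+y=x^3+x^2
\]
have discriminants $-11$ and $-43$, so all of their Tamagawa numbers are $1$. One has $E_0(\QQ)\cong\ZZ/5$ and $E_1(\QQ)\cong\ZZ$, and $\sha(E_j/\QQ)[2]=0$ for both (see \cite{Cre} and \cite[Theorem 7.1]{Miller}).

Take $A=E_0$, $k=K=\QQ$ and $F=\QQ(\sqrt{17})$. Then (a)--(e) hold and $X(A/\QQ)=0$, so condition (iii) of Theorem~\ref{main} holds. Now $A(F)[2]=0$, the prime $2$ splits in $F$, and $|A(\FF_2)|=5$, so every torsion point of $A(F)$ lies in $A(\QQ)$. The point $\bigl(2,(-1+\sqrt{17})/2\bigr)$ therefore has infinite order. Hence $\Xb(A/F)$ is a non-zero lattice on which the generator of $G$ acts as $-1$. It is neither projective nor a summand of a permutation module. Thus Theorems 2.2 and 2.7(ii) and Proposition 3.1 of \cite{BMW} all fail here. Note that our point has order $2$ modulo $\sqrt{17}$, in violation of (f).

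To treat (ii)--(v) together, use the two results above to choose a positive squarefree $d\equiv1\pmod4$, a non-residue modulo $11$ and $43$, with $\srk(E_0^d/\QQ)=1$ and $\srk(E_1^d/\QQ)=0$. For $A=E_0\times E_1$ and $F=\QQ(\sqrt d)$, hypotheses (a)--(e) hold and $T(A/\QQ)=0$, while $\Xb(A/F)$ is the direct sum of the trivial lattice and the sign lattice. So (ii)--(v) hold and (i) does not.

\subsection{Condition (v) does not imply condition (i)}\label{ex2}
The argument for this implication in \cite[\S3.4]{BMW} appeals to a Hochschild--Serre spectral sequence in Tate cohomology. No such sequence exists in general: it would make $\ZZ_p[C]$ cohomologically trivial over $C\times C'$, where $|C|=|C'|=p$ and $C'$ acts trivially. We construct a counterexample that satisfies all of (a)--(f).

\subsubsection{The lattice}
Let $P$ be the additive group of $\FF_4$, and let $a\in P$ act on $W=\FF_4[t]/(t^2)$ as multiplication by $1+at$. This is a familiar example in the theory of rank varieties \cite{Car}. Let $Y\cong\ZZ^8$ be the kernel of the surjection $\ZZ[P]^2\to W$ given by an $\FF_2$-basis of $\FF_4$.

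If $C\le P$ has order $2$, then $W\cong\FF_2[C]^2$ and so $H_1(C,W)=0$. Thus $Y_C$ embeds in $\ZZ[P/C]^2$ with finite index, and is torsion-free of rank $4$. On the other hand $\sum_{a}(1+at)=0$, so that
\[
H^1(P,Y)\cong\hat H^0(P,W)=tW\ne0.
\]
Hence $\ZZ_2\otimes Y$ is not projective over $\ZZ_2[P]$.

\subsubsection{The extension}
The curve $E\colon y^2+xy=x^3+1$ has discriminant $-433$ and split multiplicative reduction at $433$, so its root number is $+1$. It has $E(\QQ)[2]=0$, and its point $(-1/4,-7/8)$ therefore has infinite order. Put $r=\srk(E/\QQ)\ge1$.

Choose, one after another, pairwise coprime squarefree integers $d_1,d_2,d_3>1$, all congruent to $1$ modulo $4\cdot433$, such that $\srk(E^d/\QQ)\le1$ whenever $d$ is the product of a non-empty set of them. This is possible because at each step the candidates have positive density, while Smith's theorem, applied to finitely many twists of $E$, excludes only a set of density zero. By parity, all seven of these Selmer ranks are zero. Put
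\[
F=\QQ(\sqrt{d_1},\sqrt{d_2},\sqrt{d_3}),\qquad k=K=\QQ(\sqrt{d_1d_2d_3}).
\]
Each non-trivial inertia group of $F/\QQ$ has order $2$ and acts non-trivially on $K$, so $F/K$ is everywhere unramified. Identify its Galois group with $P$. By construction $\Xb(E/F)\cong\ZZ_2^r$, with trivial action of $P$.

\subsubsection{The variety}
Let $A=\Hom(Y,E)$ be the twist of $E^8$ over $K$ defined by the action of $P$ on $Y$ (see \cite{MRS}). It is isomorphic to $E^8$ over $F$, and $E(F)[2]=0$ by \eqref{fix}, so (a) holds. Over $F$ the curve $E$ has good reduction except above $433$, where it has type $\mathrm{I}_1$. Since $F/K$ is unramified, $A$ has good reduction above $2$ and trivial component groups. This gives (b) and (c), and (d), (e) and (f) are empty.

We have $\Sel_2(A/F)=\Hom(Y,\Sel_2(E/F))$ as $P$-modules, and hence
\[
\Xb(A/F)\cong Y\otimes_\ZZ\Xb(E/F)\cong(\ZZ_2\otimes Y)^r.
\]
By \eqref{dict} and the properties of $Y$, condition (v) holds and condition (i) fails.

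\begin{remark}
For odd $p$, let generators of $P=(\ZZ/p)^2$ act on $\FF_{p^2}[t]/(t^p)$ as $1+t$ and $1+\alpha t$, with $\alpha\notin\FF_p$. This module is free over $\FF_p[C]$ for every $C$ of order $p$. It is not free over $\FF_p[P]$, having dimension $2p$. It therefore yields a lattice with properties like those of $Y$, and so for no $p$ is the implication from (v) to (i) a formal consequence of \eqref{dict}. We have constructed arithmetic counterexamples only for $p=2$.
\end{remark}

\end{document}
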